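# Beurling's theorem for weighted shifts with decreasing weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a unilateral weighted shift whose weights decrease to $1$, and let $E$ be a Hilbert space. We prove that every invariant subspace of $S\otimes I_E$ is generated by its wandering subspace if and only if $\dim E<\infty$ or $\sum_n\|S^n\|^{-1}=\infty$. For the Dirichlet-type spaces $D_\alpha(E)$ with $\alpha\ge0$, the condition is that $\dim E<\infty$ or $\alpha\le2$. We deduce that every finite Blaschke product has the wandering subspace property on every $D_\alpha$, $\alpha\ge0$, in the usual norm.

## 1. Introduction

Subspaces are closed, and $[W]$ denotes the smallest invariant subspace containing $W$. An operator $T$ has the **Beurling property** if $M=[M\ominus TM]$ for every invariant subspace $M$. It is **expansive** if $\|Tx\|\ge\|x\|$ for all $x$.

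The theorems of Beurling, Lax and Halmos give this property for the unweighted shift of any multiplicity. The problem is to decide which weighted shifts have it. We solve it for all shifts whose weights are nonincreasing and bounded below, in every multiplicity.

After rescaling, such a shift is described by a sequence $w$ with
$$w_0=1,\qquad w_{n+1}/w_n\ \text{ nonincreasing with limit }1. \tag{1}$$
We assume (1) throughout and write $\omega_n=w_n^2$. Let $H_w(E)$ be the space of $E$-valued power series with
$$\|f\|^2=\sum_{n\ge0}\omega_n\|\hat f(n)\|^2<\infty .$$
Let $S$ be multiplication by $z$, so that $\|S^n\|=w_n$, and put $H_w=H_w(\mathbb C)$. The choice $\omega_n=(n+1)^\alpha$ gives $D_\alpha(E)$.

### Previous results

For the standard weighted Bergman spaces, whose shifts have increasing weights, the problem is settled. After the work of Aleman, Richter and Sundberg [1] and of Shimorin, Lin, Xu and Yu [8] showed that the Beurling property holds on $A^2_\beta$ exactly for $-1<\beta\le1$. Xu and Yu [14] showed that on every $A^2_\beta$ it fails for multiplication by some finite Blaschke product.

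For decreasing weights, the best results I know are the following.

* Richter's theorem on concave operators [11] (see also Shimorin [12]) covers $D_\alpha(E)$ for $0\le\alpha\le1$ and all $E$. Olofsson [10] replaced concavity by a growth condition. When imposed on $S$, his condition forces $\sum w_n^{-2}=\infty$.
* Suciu [13, Theorem 2.2] recently proved a hereditary Wold decomposition for expansive $3$-concave operators with finite-dimensional cokernel. This covers $D_\alpha(E)$ for $1<\alpha\le2$ and $\dim E<\infty$. His determinant argument uses a polynomial growth estimate and may adapt to other power weights, but it needs finite multiplicity.
* Gallardo-Gutiérrez, Partington and Seco [5] showed that for $|\alpha|\le1$, multiplication by a finite Blaschke product has the Beurling property on $D_\alpha$ after a suitable renorming.

### New results

**Main Theorem.** *Under (1), the shift on $H_w(E)$ has the Beurling property if and only if*
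$$\dim E<\infty\qquad\text{or}\qquad\sum_{n\ge0}\frac1{w_n}=\infty .$$
*In particular, for $\alpha\ge0$ the shift on $D_\alpha(E)$ has it if and only if $\dim E<\infty$ or $\alpha\le2$.*

This is the combination of three statements.

**Theorem A.** *If $\sum1/w_n=\infty$, the shift on $H_w(E)$ has the Beurling property for every $E$.*

**Theorem B.** *Let $\dim E<\infty$ and let $M\subset H_w(E)$ be invariant. Give $M$ any equivalent Hilbert norm in which multiplication by $z$ is expansive. Then $M=[M\ominus zM]$.*

**Theorem C.** *If $\sum1/w_n<\infty$ and $\dim E=\infty$, some invariant subspace of $H_w(E)$ is not generated by its wandering subspace.*

Theorem B has no growth restriction beyond (1). It applies, for instance, to $w_n=\exp(n^\beta)$ for all $0<\beta<1$. It has two further consequences.

**Corollary 1.** *Every nonzero invariant subspace $M$ of $H_w$ satisfies $\dim(M\ominus zM)=1$. It is generated by its extremal function, that is, by a unit vector of $M\ominus zM$.*

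**Corollary 2.** *For every $\alpha\ge0$, multiplication by any nonconstant finite Blaschke product has the Beurling property on $D_\alpha$ with its usual norm.*

### Origin of the method

The starting point is Kujur's paper [7], which treats a different problem: Wold decompositions of $m$-concave shifts on directed trees. His positive result follows the backward orbit $L^nx$ under the canonical left inverse $L$. He uses the fact, going back to [11], that $T^nL^nx$ need only be controlled along a subsequence, and he finds that subsequence by monotonicity and averaging. His counterexamples, based on those of Chavan and Trivedi [2], live on a rootless tree, whose generations extend infinitely far backwards.

We transfer both ideas to invariant subspaces. Theorem A averages the backward orbit over dyadic blocks. Theorem C builds a graded subspace with infinitely many backward generations inside a unilateral shift. Theorem B combines the backward and forward orbits with a uniqueness theorem for two-sided sequences.

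## 2. The two-sided quotient

Let $T$ be an expansive operator on a Hilbert space $M$. Put
$$W=M\ominus TM,\qquad N=[W],\qquad Q=M\ominus N,\qquad L=(T^*T)^{-1}T^*,$$
and let $P$ be the orthogonal projection onto $Q$. Then $LT=I$, $TL=I-P_W$ and $\|L\|\le1$. As in [11, 12],
$$f-T^nL^nf=\sum_{k<n}T^kP_WL^kf\in N. \tag{2}$$
Since $\|TL^nf\|\le\|L^{n-1}f\|$, telescoping gives
$$\sum_{n\ge1}\big(\|TL^nf\|^2-\|L^nf\|^2\big)\le\|f\|^2. \tag{3}$$

Because $LW=0$ and $LT=I$, the subspace $N$ is invariant under $L$ as well as $T$. Hence $A=PT|_Q$ and $B=PL|_Q$ satisfy
$$PT=AP,\qquad PL=BP,\qquad AB=BA=I_Q,\qquad\|B\|\le1 .$$
The next observation also appears in [13].

**Lemma 3.** *If $\bigcap_nT^nM=\{0\}$ and $B$ is an isometry, then $Q=\{0\}$.*

*Proof.* For $x\in Q$ we have $\|x\|=\|PLx\|\le\|Lx\|\le\|x\|$, so $Lx\in Q$. Also $TLx=x$, since $x\perp W$. Thus $Q\subset TQ$, and so $Q\subset\bigcap_nT^nM$. ∎

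From now on $T$ is multiplication by $z$ on an invariant subspace $M$, and $\delta_j=\omega_{j+1}-\omega_j\ge0$. The letter $C$ denotes constants that depend only on $w$.

## 3. Proof of Theorem A

Suppose $Q$ contains a unit vector $y$. We show that $\sum1/w_n<\infty$. Put
$$f_n=L^ny,\qquad F_n(j)=\|\hat f_n(j)\|,\qquad Y_p=w_p\|\hat y(p)\|.$$
Then $\sum_pY_p^2=1$ and $\sum_j\omega_jF_n(j)^2\le1$. By (2), $\langle z^nf_n,y\rangle=1$. This and (3) give
$$1\le\sum_{j\ge0}w_{n+j}F_n(j)Y_{n+j},\qquad\sum_{n\ge1}\sum_{j\ge0}\delta_jF_n(j)^2\le1. \tag{4}$$

If $w$ were bounded, the first sum would tend to $0$ by Cauchy–Schwarz. So $w$ is unbounded. By (1), the numbers $\rho_j=\delta_j/\omega_j$ are then positive and nonincreasing, with limit $0$. For $i\ge0$ define
$$I_i=[2^i,2^{i+1})\cap\mathbb Z,\qquad J_i=\min\{j:\rho_j\le2^{-i}\},$$
$$x_i=\frac{2^i}{w_{J_i}},\qquad R_i=\sum_{j<J_i}\frac1{\delta_j}.$$
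The sequence $J_i$ is nondecreasing and tends to infinity.

For $J_i\le j<J_{i+1}$ we have $\rho_j>2^{-i-1}$, and hence $\omega_j\ge\omega_{J_i}(1+2^{-i-1})^{j-J_i}$. Summing geometric series,
$$\sum_{J_i\le j<J_{i+1}}\frac1{w_j}\le Cx_i,\qquad R_{i+1}-R_i\le Cx_i^2. \tag{5}$$

Let $n\in I_i$. If $j\ge J_i$, then $w_{n+j}\le(1+2^{-i})^{n/2}w_j\le3w_j$. These $j$ therefore contribute at most $3(\sum_{p\ge n}Y_p^2)^{1/2}$ to the first sum in (4), and this is at most $1/2$ for large $i$. If $j<J_i$, then $w_{n+j}\le w_{n+J_i}\le3w_{J_i}$. Summing over $n\in I_i$, we obtain for large $i$
$$x_i\le6\sum_{n\in I_i}\sum_{j<J_i}F_n(j)Y_{n+j}\le6a_ib_i, \tag{6}$$
where
$$a_i^2=\sum_{n\in I_i}\sum_j\delta_jF_n(j)^2,\qquad b_i^2=\sum_{j<J_i}\frac1{\delta_j}\sum_{n\in I_i}Y_{n+j}^2 .$$
These quantities satisfy
$$\sum_ia_i^2\le1,\qquad b_i^2\le R_i,\qquad\sum_ib_i^2\le\sup_iR_i .$$

By (5) and (6), $R_{i+1}\le(1+Ca_i^2)R_i$ for large $i$. Hence $(R_i)$ is bounded, and so $(b_i)\in\ell^2$. Now (6) gives $\sum x_i<\infty$, and (5) gives $\sum1/w_j<\infty$. ∎

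## 4. Finite multiplicity

### 4.1 A uniqueness theorem

For $h\in L^1(\mathbb T)$, let $P_+h$ and $P_-h$ be the almost everywhere Abel sums of $\sum_{n\ge0}\hat h(n)\zeta^n$ and $\sum_{n<0}\hat h(n)\zeta^n$. By Kolmogorov's theorem [4, Chapter 4], the maps $P_\pm:L^1\to L^{1/2}$ are continuous.

**Proposition 4.** *Let $\mathcal J\subset H_w$ be a set whose closure in $H^2$ contains $1$. Suppose that $(c_n)_{n\in\mathbb Z}$ satisfies*
$$\sum_{n<0}|c_n|^2+\sum_{n\ge0}\frac{|c_n|^2}{\omega_n}<\infty$$
*and*
$$\sum_{j\ge0}\hat\varphi(j)c_{n+j}=0\qquad(n\in\mathbb Z,\ \varphi\in\mathcal J). \tag{7}$$
*Then $c=0$.*

The proof truncates $\varphi$ at the index where $w_kr^k$ is largest. Truncations of this kind are familiar from Domar's work on unicellularity [3] and from the asymptotically holomorphic extensions of Dyn'kin and Volberg.

*Proof.* The series in (7) converge absolutely by Cauchy–Schwarz. It suffices to show that $c\in\ell^2(\mathbb Z)$, because we may then let $\varphi\to1$ in $H^2$ in (7). We may therefore assume that $w$ is unbounded. Put
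$$F(\lambda)=\sum_{k\ge0}c_k\lambda^k\quad(|\lambda|<1),\qquad g(\zeta)=\sum_{k<0}c_k\zeta^k\in L^2(\mathbb T).$$
We must prove that $F\in H^2$.

*Step 1: a bilinear estimate.* For a positive sequence $v$ and $a,b\in\ell^2(\mathbb Z_{\ge0})$, define the $L^1(\mathbb T)$-valued integral
$$\Gamma_v(a,b)=\int_{\mathbb R}\Big(\sum_ja_jv_j^{-is}\zeta^{-j}\Big)\Big(\sum_kb_kv_k^{is}\zeta^k\Big)\frac{ds}{\pi(1+s^2)} .$$
Then $\|\Gamma_v(a,b)\|_1\le\|a\|_2\|b\|_2$. The Cauchy density has Fourier transform $e^{-|t|}$, so the $n$th Fourier coefficient of $\Gamma_v(a,b)$ is
$$\sum_{j\ge\max(0,-n)}a_jb_{n+j}\min\Big(\frac{v_{n+j}}{v_j},\frac{v_j}{v_{n+j}}\Big). \tag{8}$$

*Step 2: truncation.* Fix $\varphi\in\mathcal J$ and put $a_j=\hat\varphi(j)w_j$ and $b_k=c_k/w_k$. For $m\ge0$ let
$$r=r_m=w_m/w_{m+1}<1,\qquad v_k=w_kr^k.$$
By (1), $v$ is nondecreasing on $[0,m]$ and nonincreasing on $[m,\infty)$. Consider the smooth function
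$$G_m(\zeta)=F(r\zeta)\sum_{j\le m}\hat\varphi(j)(r\zeta)^{-j}.$$
For $n<0$ its $n$th Fourier coefficient is
$$\sum_{-n\le j\le m}a_jb_{n+j}\frac{v_{n+j}}{v_j}.$$
For $n\ge0$, by (7), it is
$$-\sum_{j>m}a_jb_{n+j}\frac{v_{n+j}}{v_j}.$$
In both sums $v_{n+j}\le v_j$. Comparing with (8),
$$G_m=P_-\Gamma_v(a1_{[0,m]},b)-P_+\Gamma_v(a1_{(m,\infty)},b).$$

Let $m\to\infty$, so that $r\to1$ and $v\to w$ pointwise. By Step 1, $\Gamma_v(a1_{(m,\infty)},b)\to0$ in $L^1$. Also $\Gamma_v(a1_{[0,m]},b)\to\Gamma_w(a,b)$ in $L^1$. This is clear for finitely supported $a,b$, and follows in general from the uniform bound. Hence $G_m\to P_-\Gamma_w(a,b)$ in $L^{1/2}$.

For $n<0$, (8) and (7) show that the $n$th coefficient of $\Gamma_w(a,b)$ is
$$\sum_{j\ge-n}\hat\varphi(j)c_{n+j}=-\sum_{j<-n}\hat\varphi(j)c_{n+j}.$$
Therefore
$$G_m(\zeta)\longrightarrow-\varphi(\bar\zeta)g(\zeta)\quad\text{in }L^{1/2}. \tag{9}$$

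*Step 3: subharmonicity.* Let $\varphi^*(\lambda)=\overline{\varphi(\bar\lambda)}$, and let $\mathcal P$ denote the Poisson integral. The function
$$\lambda\mapsto F(r\lambda)\sum_{j\le m}\overline{\hat\varphi(j)}\,(\lambda/r)^j$$
is analytic on the closed disc and has modulus $|G_m|$ on $\mathbb T$. So the square root of its modulus is at most $\mathcal P[|G_m|^{1/2}]$. As $m\to\infty$, the function tends to $F\varphi^*$ pointwise in the open disc. By (9),
$$|F\varphi^*|\le\big(\mathcal P[|\varphi^*g|^{1/2}]\big)^2\le\mathcal P[|\varphi^*g|].$$
Letting $\varphi\to1$ in $H^2$ gives $|F|\le\mathcal P[|g|]$. Since $g\in L^2$, we conclude that $F\in H^2$. ∎

### 4.2 Annihilators of the quotient

We use two known facts.

**Division by inner functions.** If $\theta$ is inner and $h\in H^2$, then
$$\|h\|_{H_w}\le\|\theta h\|_{H_w}. \tag{10}$$
Indeed, let $V$ be the backward shift on $H^2$. Then $\|h\|_{H_w}^2=\|h\|_{H^2}^2+\sum_j\delta_j\|V^{j+1}h\|_{H^2}^2$. The Toeplitz operator with symbol $\bar\theta$ is a contraction on $H^2$, commutes with $V$, and sends $\theta h$ to $h$.

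**Density of multipliers.** Let $\dim E<\infty$. Call $f\in H_w(E)$ a *multiplier* if $h\mapsto hf$ is bounded from $H_w$ to $H_w(E)$. Its coordinates are then scalar multipliers, hence bounded functions. Moreover $hf\in[f]$ for all $h\in H_w$, since polynomials are dense in $H_w$.

By (1), the sequence $1/\omega_n$ is log-convex. Kaluza's theorem [6] then says that $1-(\sum t^n/\omega_n)^{-1}$ has nonnegative coefficients, so $H_w$ has a complete Nevanlinna–Pick kernel. For such kernels, McCullough and Trent [9] proved that every multiplier-invariant subspace of $H_w(E)$ is the range of a partially isometric multiplier $\Phi:H_w(E')\to H_w(E)$, for some Hilbert space $E'$.

Every $z$-invariant subspace is multiplier-invariant, because the Fejér means of a scalar multiplier converge to it strongly. Applying $\Phi$ to polynomials, we see that *in every invariant subspace of $H_w(E)$ the multipliers are dense.*

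Now let $M\ne\{0\}$ be as in Theorem B, with $E=\mathbb C^d$. We use the notation of Section 2 for the given norm on $M$.

**Lemma 5.** *For every multiplier $f\in M$, the set $\mathcal J_f=\{\varphi\in H_w:\varphi f\in N\}$ is dense in $H^2$.*

*Proof.* For $h\in M$, the sequence $z^nL^nh$ is bounded in $H^2(E)$, and its $n$th term vanishes to order at least $n$ at the origin. So it tends weakly to $0$ in $H^2(E)$. By (2), $M$ and $N$ have the same closure in $H^2(E)$.

By the Beurling–Lax theorem this closure is $\Theta H^2(\mathbb C^r)$, where $\Theta$ is a bounded analytic $d\times r$ matrix function with isometric boundary values. Choose an $r\times r$ minor $\theta\not\equiv0$ of $\Theta$, with inner–outer factorization $\theta=\theta_{\rm i}\theta_{\rm o}$.

Each multiplier $g\in M$ can be written $g=\Theta\tilde g$ with $\tilde g\in H^\infty(\mathbb C^r)$. For multipliers $g_1,\dots,g_r\in M$ put
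$$\Delta(g_1,\dots,g_r)=\theta_{\rm o}\det(\tilde g_1,\dots,\tilde g_r).$$
The function $\theta_{\rm i}\Delta(g_1,\dots,g_r)$ is a minor of the matrix $(g_1,\dots,g_r)$, so it lies in $H_w$. By (10), $\Delta(g_1,\dots,g_r)\in H_w$. Cramer's rule in $\mathbb C^r$, multiplied by $\theta_{\rm o}\Theta$, gives
$$\Delta(g_1,\dots,g_r)\,f=\sum_{l=1}^r\Delta(g_1,\dots,g_{l-1},f,g_{l+1},\dots,g_r)\,g_l .$$
Hence $\Delta(g_1,\dots,g_r)\in\mathcal J_f$ whenever the $g_l$ are multipliers in $N$.

Multipliers are dense in $N$, so we can choose these $g_l$ with $\tilde g_l$ arbitrarily close in $H^2(\mathbb C^r)$ to the $l$th constant basis vector. In particular $\mathcal J_f\ne\{0\}$. Since $\mathcal J_f$ is a $z$-invariant linear space, its closure in $H^2$ is $\chi H^2$ for an inner function $\chi$.

As $\theta_{\rm o}$ is outer, $\chi$ divides $\det(\tilde g_1,\dots,\tilde g_r)$. The inequalities of Jensen and Hadamard give
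$$|\det(\tilde g_1,\dots,\tilde g_r)(0)|\le|\chi(0)|\exp\int_{\mathbb T}\log|\det(\tilde g_1,\dots,\tilde g_r)|\,\frac{|d\zeta|}{2\pi}\le|\chi(0)|\prod_l\|\tilde g_l\|_{H^2}.$$
In the limit, $1\le|\chi(0)|$. So $\chi$ is constant. ∎

### 4.3 Proof of Theorem B

Let $D_B=(I-B^*B)^{1/2}$. Fix a multiplier $f\in M$ and a vector $y\in Q$, and put
$$c_n=\langle A^nPf,D_By\rangle\qquad(n\in\mathbb Z).$$
We check the hypotheses of Proposition 4 with $\mathcal J=\mathcal J_f$, which is dense in $H^2$ by Lemma 5.

* We have $A^{-1}=B$ and $\sum_{n\ge0}\|D_BB^nx\|^2\le\|x\|^2$ for $x\in Q$. Hence $\sum_{n<0}|c_n|^2<\infty$.
* The functional $h\mapsto\langle P(hf),D_By\rangle$ is bounded on $H_w$ and takes the value $c_n$ at $z^n$. Hence $\sum_{n\ge0}|c_n|^2/\omega_n<\infty$.
* For $\varphi\in\mathcal J_f$ and $n\in\mathbb Z$, we have $\sum_j\hat\varphi(j)c_{n+j}=\langle A^nP(\varphi f),D_By\rangle=0$.

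Thus $c_0=0$ for every $y$, that is, $D_BPf=0$. Multipliers are dense in $M$, so $D_B=0$. Lemma 3 gives $Q=\{0\}$. ∎

### 4.4 The corollaries

*Proof of Corollary 1.* Let $m$ be the least order of vanishing at $0$ of a nonzero element of $M$. Then $M_0=\{f\in M:\hat f(m)=0\}$ is invariant, contains $zM$, and has codimension one in $M$.

Choose a multiplier $g=z^m(1+zg_1)\in M$, and let $f=z^{m+1}f_1$ be any multiplier in $M_0$. Then $f_1,g_1\in H_w$ and
$$f=z(f_1g-g_1f)\in zM.$$
Such $f$ are dense in $M_0$, and $zM$ is closed. Hence $zM=M_0$. Now apply Theorem B. ∎

*Proof of Corollary 2.* Let $b$ be a Blaschke product of degree $d$, and let $e_1,\dots,e_d$ be an orthonormal basis of $H^2\ominus bH^2$. These are rational functions with no poles in the closed disc. The map
$$U(h_1,\dots,h_d)=\sum_le_l\cdot(h_l\circ b)$$
is unitary from $L^2(\mathbb T,\mathbb C^d)$ onto $L^2(\mathbb T)$, and it maps $H^2(\mathbb C^d)$ onto $H^2$. By a change of variables, its inverse is
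$$(U^*f)_l(\zeta)=\sum_{b(\eta)=\zeta}\frac{f(\eta)\overline{e_l(\eta)}}{|b'(\eta)|}.$$
Since $b$ is a smooth covering of the circle, both maps are bounded on the Sobolev spaces $W^{s,2}(\mathbb T)$ for integers $s\ge0$. By interpolation they are bounded for all $s\ge0$.

Taking $s=\alpha/2$ shows that $U:D_\alpha(\mathbb C^d)\to D_\alpha$ is an isomorphism. (For $|\alpha|\le1$ this is due to Chalendar, Gallardo-Gutiérrez and Partington; see [5, Theorem 3.1].) It intertwines multiplication by $z$ with multiplication by $b$. By (10), multiplication by $b$ is expansive on $D_\alpha$. So Theorem B applies with the norm $h\mapsto\|Uh\|_{D_\alpha}$. ∎

## 5. Proof of Theorem C

Assume that $\sum1/w_n<\infty$. It suffices to construct the subspace for some separable $E$.

### 5.1 Reduction to arrays

Let $n_0$ be a positive integer, to be chosen large, and put
$$\Lambda=\{(k,n):k,n\ge n_0,\ k\ge n-1\}.$$
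An *array* is a real function on $\Lambda$. Call an array $K$ **realizable** if there are separable Hilbert spaces $E_p$ and vectors $x_n(p)\in E_p$, for $p\ge n\ge n_0$, such that
$$K(k,n)=\sum_{p\ge\max(k,n)}\omega_{p-n+1}\langle x_k(p),x_n(p)\rangle\qquad((k,n)\in\Lambda). \tag{11}$$

The ratios $\omega_{j+1}/\omega_j$ are bounded. So convergence of the diagonal sums in (11) implies absolute convergence of the others. By taking orthogonal sums, a countable sum of realizable arrays is realizable whenever its diagonal entries are finite. Every nonnegative diagonal array $\operatorname{diag}(d_n)$ is realizable: take $x_n(p)=0$ for $p\ne n$.

**Lemma 6.** *If $K(k,n)=U_k\xi_n$ is realizable for some positive sequences $U$ and $\xi$, then the shift on $H_w(\bigoplus_pE_p)$ fails the Beurling property.*

*Proof.* Put
$$X_n=\sum_{p\ge n}z^{p-n}x_n(p),\qquad M=[X_n:n\ge n_0],\qquad Y_n=zX_n/\xi_n\in zM.$$
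The spaces $E_p$ are mutually orthogonal. So for $j\ge0$ and $k,n\ge n_0$, (11) gives
$$\langle z^jX_k,Y_n\rangle=\begin{cases}U_k,&j=k-n+1,\\0,&\text{otherwise.}\end{cases}$$
It follows that $\langle zf,Y_n\rangle=\langle f,Y_{n+1}\rangle$ for all $f\in M$. If $f\in M\ominus zM$, then
$$\langle z^jf,Y_{n_0}\rangle=\langle f,Y_{n_0+j}\rangle=0\qquad(j\ge0).$$
Thus the nonzero vector $Y_{n_0}\in M$ is orthogonal to $[M\ominus zM]$. ∎

We will obtain such an array as the sum of two realizable arrays. The first plays the role of the spine of the rootless tree in [2, 7], and the second that of its branches.

### 5.2 The spine

For a real sequence $h$, write $h^{\otimes2}$ for the array $h_kh_n$.

**Lemma 7.**

(a) *Let $k>n$, and let $R$ be an array supported in $\{(k,n),(n,k)\}\cap\Lambda$. Then $R+\operatorname{diag}(d)$ is realizable for some $d$ supported in $\{n,k\}$ with $0\le d\le C_{k-n}\max|R|$. The constant depends only on $w$ and $k-n$.*

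(b) *If $h$ is finitely supported and all $d_n>0$, then $h^{\otimes2}+\operatorname{diag}(d)$ is realizable.*

*Proof.* (a) Choose $p\ge k$ and $s\in\mathbb R$. Take the scalars $x_n(p)=|s|^{1/2}$ and $x_k(p)=\operatorname{sgn}(s)|s|^{1/2}$, and let all other vectors be zero. The resulting array has the entry $s\omega_{p-n+1}$ at $(k,n)$. If $k=n+1$, it also has the entry $s\omega_{p-n}$ at $(n,k)$. Its only other nonzero entries are at $(n,n)$ and $(k,k)$, and they are at most $|s|\omega_{p-n+1}$.

If $k\ge n+2$, then $(n,k)\notin\Lambda$, and we take $p=k$.

If $k=n+1$, note that the ratios $\omega_{j+1}/\omega_j$, $j\ge1$, tend to $1$ but are not all equal to $1$. So two of the vectors $(\omega_{j+1},\omega_j)$, say for $j=j_1$ and $j=j_2$, form a basis of $\mathbb R^2$. Add two arrays of the above type, with $p=n+j_1$ and $p=n+j_2$ and suitable values of $s$.

(b) For a single large $p$ put $x_n(p)=h_n/w_p$. This realizes $h_kh_n\omega_{p-n+1}/\omega_p$, which tends to $h_kh_n$ as $p\to\infty$. Correct the finitely many off-diagonal errors using (a). This realizes $h^{\otimes2}+\operatorname{diag}(d')$, where $d'$ is supported in $\operatorname{supp}h$ and tends to $0$ as $p\to\infty$. For large $p$ we have $d'\le d$, and we add $\operatorname{diag}(d-d')$. ∎

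**Lemma 8.** *Suppose that $t_n\to0$, that $\tau_n=t_n-t_{n+1}$ is eventually positive with $\tau_{n+1}/\tau_n\to1$, and that $r_n=o(\tau_n)$ is real. Then for large $n_0$ the array*
$$K_1(k,n)=t_{\max(k,n)}+r_k1_{\{n=k+1\}}$$
*is realizable.*

*Proof.* Take $n_0$ so large that $0<\tau_{j+1}\le2\tau_j$ for $j\ge n_0$. Let $h_j$ be the indicator of $[n_0,j]$, with $h_{n_0-1}=0$. The array $t_{\max(k,n)}$ equals $\sum_{j\ge n_0}\tau_jh_j^{\otimes2}$. By the identity
$$(h_j-h_{j-1})^{\otimes2}+(h_j+h_{j-1})^{\otimes2}=2h_j^{\otimes2}+2h_{j-1}^{\otimes2},$$
it also equals
$$\operatorname{diag}(\tau/8)+\sum_{j\ge n_0}\frac{\tau_j}8(h_j+h_{j-1})^{\otimes2}+\sum_{j\ge n_0}\frac{3\tau_j-\tau_{j+1}}4h_j^{\otimes2}.$$
This has the form $\operatorname{diag}(\tau/8)+\sum_{l\ge1}g_l^{\otimes2}$, with each $g_l$ finitely supported.

By Lemma 7(b), each array $g_l^{\otimes2}+2^{-l}\operatorname{diag}(\tau/16)$ is realizable. Their sum has finite diagonal, so it is realizable.

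What remains of $K_1$ is $r_k1_{\{n=k+1\}}+\operatorname{diag}(\tau/16)$. By Lemma 7(a), this is realizable provided $C_1(|r_j|+|r_{j-1}|)\le\tau_j/16$ for all $j\ge n_0$. That holds for large $n_0$. ∎

### 5.3 A regular majorant and an asymptotic formula

Let $\psi(x)=x^{-3/4}(1+x)^{-1/2}$, and for $x>0$ put
$$\mu(x)=2\sum_{j\ge1}\Big(\frac1{w_j}-\frac1{w_{j+1}}\Big)\psi(x/j).$$
The function $\psi$ is integrable on $(0,\infty)$, and $\sum_jj(1/w_j-1/w_{j+1})<\infty$. So $\mu$ is positive and integrable. It is smooth, and it inherits from $\psi$ the bounds
$$\frac34\le-\frac{x\mu'(x)}{\mu(x)}\le\frac54,\qquad|\mu''(x)|\le\frac{C\mu(x)}{x^2}. \tag{12}$$
Since $\psi\ge1/2$ on $(0,1]$, we have $\mu(x)\ge1/w_p$ whenever $x\le p$. Put $u(x)=\int_x^\infty\mu$. Then $u(x)\to0$, and (12) gives
$$4x\mu(x)\le u(x). \tag{13}$$

Below, $s$ runs over $\frac12,\frac32,\frac52,\dots$, and
$$\pi_s=1/\omega_{s+1/2}\le\mu(s)^2 .$$
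By (13), $c=\sum_ss\pi_s$ is finite. Also $c\ge1/(2\omega_1)$. So there is $\gamma\in(\frac12,\frac23]$ with
$$(2\gamma-1)c=\frac\gamma{4\omega_1}. \tag{14}$$
Define
$$\xi=u^\gamma,\qquad\nu=-\xi'=\gamma u^{\gamma-1}\mu,\qquad Z=u^{2\gamma-2}\mu .$$

We have $(\log\nu)'=(1-\gamma)\mu/u+\mu'/\mu$. By (12) and (13), $\nu$ is decreasing and $(\log\nu)''=O(x^{-2})$. Moreover, each of $\mu,u,\xi,\nu,Z$ has logarithmic derivative $O(1/x)$. Hence each varies by a bounded factor on $[x,2x]$, and by a factor $1+o(1)$ on intervals of fixed length as $x\to\infty$.

For $x\ge1$ set
$$q(x,s)=\frac{\xi(x+s)}{\mu(x+s)}\big(\xi(x)-\xi(x+s)\big),\qquad t(x)=\sum_s\pi_sq(x,s).$$

**Lemma 9.** *As $x\to\infty$, we have $t(x)\to0$ and*
$$-t'(x)=(1+o(1))\frac{\gamma^2}{4\omega_1}Z(x).$$

*Proof.* *Terms with $s>x$.* Here $\mu(x+s)\ge\mu(s)/C$ and $0\le\nu(x)-\nu(x+s)\le\nu(x)$. Hence
$$\pi_sq\le C\xi(x)^2\mu(s),\qquad\pi_s|\partial_xq|\le C\Big(\frac{\xi(x)^2}s+\xi(x)\nu(x)\Big)\mu(s).$$
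These bounds show that the series for $t$ converges and may be differentiated termwise. By (12) and (13),
$$\sum_{s>x}\mu(s)\le Cu(x),\qquad\sum_{s>x}\frac{\mu(s)}s\le C\mu(x).$$
So these terms contribute $o(1)$ to $t$. To $t'$ they contribute $O(u^{2\gamma}\mu)=O(u^2Z)=o(Z)$.

*Terms with $s\le x$.* Since $\xi/\mu=\gamma u^{2\gamma-1}/\nu$, we can write
$$q(x,s)=\gamma u(x+s)^{2\gamma-1}R(x,s),\qquad R(x,s)=\int_0^s\frac{\nu(x+y)}{\nu(x+s)}\,dy .$$
We have $R\le Cs$, and $R(x,s)\to s$ for fixed $s$. So these terms contribute $O(u(x)^{2\gamma-1})=o(1)$ to $t$.

Differentiating under the integral and using the bound on $(\log\nu)''$ gives $|\partial_xR|\le Cs^2/x^2$. Now
$$-\partial_xq=\gamma(2\gamma-1)Z(x+s)R-\gamma u(x+s)^{2\gamma-1}\partial_xR. \tag{15}$$
By (12), $\mu(s)\le\mu(x)(x/s)^{5/4}$, so $\sum_{s\le x}s^2\pi_s\le Cx^3\mu(x)^2$. With (13), the last term of (15) contributes at most
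$$Cu(x)^{2\gamma-1}x\mu(x)^2\le Cu(x)^2Z(x)=o(Z(x)).$$
For the first term of (15), dominated convergence with majorant $Cs\pi_s$ gives
$$\frac1{Z(x)}\sum_{s\le x}\pi_sZ(x+s)R(x,s)\longrightarrow c .$$
Thus $-t'/Z\to\gamma(2\gamma-1)c$, which equals $\gamma^2/(4\omega_1)$ by (14). ∎

### 5.4 The branches, and the end of the proof

Write
$$\xi_n=\xi(n),\qquad t_n=t(n),\qquad\eta_p=\xi(p+\tfrac12),\qquad m_p=1/\mu(p+\tfrac12).$$
For each $k$ we have $\sum_{p\ge k}m_p/\omega_{p-k+1}=\sum_s\pi_s/\mu(k+s)<\infty$. Therefore the scalars
$$x_n(p)=\frac{\sqrt{m_p}\,(\xi_n-\eta_p)}{\omega_{p-n+1}}\qquad(p\ge n)$$
realize the array
$$K_0(k,n)=\sum_{p\ge\max(k,n)}\frac{m_p(\xi_k-\eta_p)(\xi_n-\eta_p)}{\omega_{p-k+1}} .$$
Put
$$U_k=\sum_{p\ge k}\frac{m_p(\xi_k-\eta_p)}{\omega_{p-k+1}}>0.$$
The substitution $s=p-k+\frac12$ shows that
$$t_k=\sum_{p\ge k}\frac{m_p\eta_p(\xi_k-\eta_p)}{\omega_{p-k+1}} .$$
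Consequently
$$K_0(k,n)=U_k\xi_n-t_k\qquad(k\ge n). \tag{16}$$
When $n=k+1$ the term $p=k$ is missing from the sum, so
$$K_0(k,k+1)=U_k\xi_{k+1}-t_k+\sigma_k,\qquad\sigma_k=\frac{m_k(\xi_k-\eta_k)(\eta_k-\xi_{k+1})}{\omega_1}. \tag{17}$$

By the mean value theorem,
$$\sigma_k\sim\frac{\nu(k)^2}{4\omega_1\mu(k)}=\frac{\gamma^2}{4\omega_1}Z(k).$$
By Lemma 9, $\tau_k=t_k-t_{k+1}$ has the same asymptotics. So $\tau_k$ is eventually positive, $\tau_{k+1}/\tau_k\to1$, and $r_k:=\tau_k-\sigma_k=o(\tau_k)$.

Choose $n_0$ and the realizable array $K_1$ as in Lemma 8. For $k\ge n$ we have $K_1(k,n)=t_k$, while
$$K_1(k,k+1)=t_{k+1}+r_k=t_k-\sigma_k.$$
By (16) and (17),
$$K_0(k,n)+K_1(k,n)=U_k\xi_n\qquad\text{for all }(k,n)\in\Lambda .$$
Lemma 6 now proves Theorem C, and with it the Main Theorem. ∎
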